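\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\OGSL}{\textnormal{SL[1G]}}
\newcommand{\TwoExp}{\textnormal{2\textsc{ExpTime}}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fl}{\mathsf{fl}}
\newcommand{\fnew}{\mathit{new}}
\newcommand{\fcont}{\mathit{cont}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nxt}{\mathsf{X}\,}
\newcommand{\Glb}{\mathsf{G}\,}
\newcommand{\EExs}[1]{\langle\!\langle #1\rangle\!\rangle}
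\newcommand{\AAll}[1]{[\![#1]\!]}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\defeq}{\triangleq}

\title{One-Goal Strategy Logic:\\ Satisfiability via LTL Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{One-Goal Strategy Logic} (\OGSL, for short) is a logic for multi-agent
concurrent games that extends ATL$^\star$ with arbitrary alternation of strategy
quantifiers and with shared strategies. Mogavero, Murano, Perelli, and Vardi
proved that it has the bounded tree-model property and a \TwoExp-complete
satisfiability problem.

We give a short proof of this theorem. From the prefixes of a sentence alone, we
define a finite set of actions and, on it, all the Skolem functions that a model
will need. Only the labeling of the model is left to find, and this is a
synthesis problem for one LTL formula of linear size. The upper bound assumes
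nothing beyond the translation of LTL into deterministic parity automata and the
basic facts on parity games.
\end{abstract}

\section{Introduction}

The specification of an open system has to say what its components can enforce
against one another. The best-known formalism for this purpose is
\emph{Alternating-Time Temporal Logic} (ATL$^\star$, for short)~\cite{AHK02},
whose modalities assert that a coalition of agents can achieve a temporal goal.
Schewe showed that its satisfiability problem is \TwoExp-complete~\cite{Sch08}.

\emph{Strategy Logic} (SL, for short)~\cite{CHP10,MMV10} replaces these
modalities with quantifiers $\EExs{x}$ and $\AAll{x}$ over strategies and with
bindings $(a,x)$, which hand the strategy $x$ to the agent $a$. Satisfiability
then becomes undecidable. Mogavero, Murano, Perelli, and
Vardi~\cite{MMPV12,MMPV17} therefore singled out \emph{One-Goal Strategy Logic}
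(\OGSL, for short), where each block of quantifiers governs a single binding of
the agents and a single temporal goal. Their main theorem states that
\emph{every satisfiable \OGSL\ sentence has a tree model with finitely many
actions, and the satisfiability problem for \OGSL\ is \TwoExp-complete}.

The proof in~\cite{MMPV17} starts from the behavioral semantics
of~\cite{MMPV14} and transforms a given model three times. The model is unwound
into a tree, its actions are duplicated so that different instances of a
subsentence are satisfied disjointly, and its branching is reduced through the
finite model property of one-binding first-order logic~\cite{MP15}. Three layers
of tree automata then check Skolem functions written in the labels of the tree,
and the last automaton is nondeterminized.

In this paper we prove the same theorem by fixing the Skolem functions
\emph{before} looking for a model. We define a finite set of actions and, by one
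explicit formula, two Skolem functions on it for each quantified subsentence
$\theta$, one for the first step of a play and one for all later steps. Let
$\fnew_\theta$ and $\fcont_\theta$ say that the current actions obey the first
and the second function, respectively. If $\theta$ has the goal $\psi$ and the
proposition $p_\theta$ claims that $\theta$ holds, the claim is justified by the
LTL requirement
\[
  \Glb\bigl((p_\theta\wedge\fnew_\theta\wedge\Nxt\Glb\fcont_\theta)
  \rightarrow\psi\bigr).
\]
Nothing is lost by fixing the functions, thanks to a \emph{transfer lemma}:
whenever some of them can be obeyed together, so can any other functions with the
same prefixes, over any set of actions.

As a result, a single induction replaces the three model transformations, and a
shortest-cycle argument replaces the first-order finite model theorem. Skolem
functions no longer appear in the labels, and no tree automaton is built. We use
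no earlier result on SL or on first-order logic; in particular, we prove the
behavioral property that we need. The set of agents is part of the input, and the
running time is $2^{2^{O(|\varphi|)}}$, as in~\cite{MMPV17}. The proof also
yields finite models and the explicit bound $2|\varphi|(k+1)^{2^k}$ on the number
of actions for $k$ agents.

\paragraph{Related works.}
Several ingredients have precedents. Lemma~\ref{lem:beh} is the behavioral
theorem of~\cite{MMPV14}, obtained there from the determinacy of a Borel game. We
keep the idea but use a parity game in which the variables are played in turn, as
is done in~\cite{GBM18}. Separating the first step of a witness from its
continuation is due to Schewe~\cite{Sch08}, and reappears in~\cite{MMPV17} as the
head and body functions and the flags $\fnew$ and $\fcont$.

The transfer lemma provides a finite substitute for a Herbrand universe. Such
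substitutes underlie the first proof of the theorem~\cite{MMPV12}, which adds
coordinates to the actions in order to break cyclic dependences, as well as the
finite model property in~\cite{MP15}, the quasi-Herbrand models of Bova and
Mogavero~\cite{BM17}, and the coloured moves of~\cite{HSP23}. Unification of
Skolem terms has also served to decide fragments of SL of lower
complexity~\cite{ABM19,BMP23}. Thus the principle of preventing clashes by tags
and cycles by counters is not ours. Our version uses one counter for each set of
agents and needs neither terms nor unification.

Bloem, Schewe, and Khalimov~\cite{BSK17} reduce CTL$^\star$ synthesis to LTL
synthesis through requirements of a similar shape. There the directions of the
tree are given, the witnesses are outputs of the system, and the LTL formula is
exponential. We are not aware of an earlier reduction of this kind for \OGSL.
Finally, the hardness results of~\cite{MMPV17} for full SL are independent of the
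theorem considered here, and we do not revisit them; the exact degree of that
problem has recently been determined by Pshenitsyn~\cite{Psh26}.

\paragraph{Outline.}
Section~\ref{sec:logic} recalls the logic and the classical facts we use.
Section~\ref{sec:actions} reduces strategies to one-step choices and proves the
transfer lemma. Section~\ref{sec:dec} gives the reduction to LTL synthesis and
derives from it the bounded tree-model property and the decision procedure.

\section{One-Goal Strategy Logic}\label{sec:logic}

We work in the setting of~\cite{MMPV17}, restricted to the one-goal fragment.

\subsection{Underlying framework}

\begin{defi}[Concurrent Game Structures]
A \emph{concurrent game structure} (CGS, for short)
$\GG=\langle\AP,\Ag,\Ac,\St,\tr,\ap,s_0\rangle$ consists of finite non-empty sets
$\AP$ of propositions and $\Ag$ of agents, countable non-empty sets $\Ac$ of
actions and $\St$ of states, a transition function
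$\tr:\St\times\Ac^{\Ag}\to\St$, a labeling $\ap:\St\to2^{\AP}$, and an initial
state $s_0$. It is a \emph{decision tree} if $\St=(\Ac^{\Ag})^*$,
$s_0=\varepsilon$, and $\tr(t,d)=t\cdot d$ for all $t$ and $d$.
\end{defi}

A \emph{decision} over a set $A$ is a function $d:\Ag\to A$. A \emph{path} is an
infinite sequence $\pi=\pi_0\pi_1\cdots$ of states in which each $\pi_{i+1}$
equals $\tr(\pi_i,d)$ for some decision $d$ over $\Ac$. Its prefixes
$\pi_{\le i}\defeq\pi_0\cdots\pi_i$ are \emph{tracks}. A \emph{strategy} maps
tracks to actions. If each agent $a$ uses a strategy $\sigma_a$, the \emph{play}
from $s$ is the path with $\pi_0=s$ and $\pi_{i+1}=\tr(\pi_i,d_i)$, where
$d_i(a)=\sigma_a(\pi_{\le i})$.

\subsection{Syntax}

A \emph{binding prefix} $\flat$ contains one binding $(a,x)$ for each agent $a$;
we write $\flat(a)=x$. Different agents may be bound to the same variable. A
\emph{quantification prefix} $\wp$ for $\flat$ lists the variables of $\flat$ in
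some order, each once, either as \emph{existential}, $\EExs{x}$, or as
\emph{universal}, $\AAll{x}$. We call $\wp\flat$ a \emph{prefix}.

\begin{defi}[\OGSL\ Syntax]
The formulas of \OGSL\ are given, for $p\in\AP$ and prefixes $\wp\flat$, by
\[
 \psi::=p\mid\neg\psi\mid\psi\wedge\psi\mid\psi\vee\psi\mid\Nxt\psi\mid
 \psi\,\mathsf{U}\,\psi\mid\psi\,\mathsf{R}\,\psi\mid\wp\flat\psi .
\]
A \emph{sentence} is a formula whose temporal operators all lie in the scope of a
prefix. Sentences of the form $\wp\flat\psi$ are \emph{principal}.
\end{defi}

The formulas without prefixes are those of LTL, and $\mathsf{G}$ and
$\rightarrow$ are the usual abbreviations. The length $|\varphi|$ counts every
quantifier and binding.

\subsection{Semantics}

\begin{defi}[\OGSL\ Semantics]
A formula is evaluated on a path $\pi$ by the rules of LTL, where a principal
sentence $\theta$ holds at position $i$ iff $\GG,\pi_i\models\theta$. In turn,
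$\GG,s\models\wp\flat\psi$ iff the statement
\begin{center}
``the play from $s$ in which each agent $a$ uses $\sigma_{\flat(a)}$ satisfies
$\psi$''
\end{center}
is true when the strategies $\sigma_x$ are quantified as prescribed by $\wp$. Any
sentence $\varphi$ is a Boolean combination of propositions and principal
sentences, and so has a truth value at each state. We call $\GG$ a \emph{model}
of $\varphi$ if $\GG,s_0\models\varphi$, and $\varphi$ \emph{satisfiable} if it
has a model.
\end{defi}

Quantifiers and bindings in front of a sentence have no effect and may be erased.
Moreover, $\neg\wp\flat\psi$ is equivalent to $\overline{\wp}\flat\neg\psi$,
where $\overline{\wp}$ swaps the two kinds of quantifier. With the dualities of
LTL, this puts any sentence, at linear cost, in \emph{positive normal form}, in
which only propositions are negated.

\subsection{Automata and games}

A \emph{parity game} is played by Eve and Adam on a directed graph without dead
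ends. Each position has an owner, who chooses the next position, and one of
finitely many integer priorities. Eve wins if the least priority seen infinitely
often is even. A deterministic parity automaton accepts an infinite word if its
run meets the same condition. The upper bound rests on the following two facts.

\begin{fact}[LTL Determinization~\cite{VW94,Pit07}]\label{fact:dpa}
Given an LTL formula $\psi$, one can build in time $2^{2^{O(|\psi|)}}$ a
deterministic parity automaton with $2^{2^{O(|\psi|)}}$ states and
$2^{O(|\psi|)}$ priorities that accepts exactly the words satisfying $\psi$.
\end{fact}

\begin{fact}[Parity Games~\cite{EJ91,Zie98,GTW02}]\label{fact:par}
From each position of a parity game, possibly infinite and infinitely branching,
one of the players has a winning strategy that is \emph{positional}, i.e.,
depends only on the current position. In a game with $N$ positions and $c$
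priorities, the winner can be computed in time $N^{O(c)}$.
\end{fact}

\section{Which actions does a model need?}\label{sec:actions}

In Subsection~\ref{sub:beh} we show that a principal sentence can be witnessed one
step at a time. In Subsection~\ref{sub:uni} we construct one-step witnesses, over
a finite set of actions, that can stand in for all others.

\subsection{Behavioral semantics}\label{sub:beh}

For a variable $x$ of a prefix $\wp\flat$, let $\Pre(x)\subseteq\Ag$ be the set of
agents bound to the variables that strictly precede $x$ in $\wp$.

\begin{defi}[Tactics and Plans]\label{def:tac}
A \emph{tactic} for $\wp\flat$ over a set $A$ is a family $f$ of functions
$f_y:A^{\Pre(y)}\to A$, one for each existential variable $y$. A decision $d$
over $A$ \emph{follows} $f$ if
\begin{enumerate}
\item[(i)] $d(a)=d(a')$ whenever $\flat(a)=\flat(a')$, and
\item[(ii)] $d(a)=f_y(d\rst\Pre(y))$ whenever $\flat(a)=y$ is existential.
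\end{enumerate}
A \emph{plan} for $\wp\flat$ in a CGS is a function $F$ from tracks to tactics
over $\Ac$. An \emph{outcome} of $F$ from $s$ is a path $\pi$ with $\pi_0=s$ such
that, for every $i$, we have $\pi_{i+1}=\tr(\pi_i,d_i)$ for some $d_i$ that
follows $F(\pi_{\le i})$.
\end{defi}

Intuitively, a tactic consists of Skolem functions for a single step, and a plan
selects a tactic after each history.

\begin{lem}[Behavioral Property]\label{lem:beh}
Let $\GG$ be a CGS and $\theta=\wp\flat\psi$ a principal sentence.
\begin{enumerate}
\item If all outcomes from $s$ of some plan for $\wp\flat$ satisfy $\psi$, then
$\GG,s\models\theta$.
\item There is a plan for $\wp\flat$ whose outcomes from $s$ all satisfy $\psi$,
for every $s$ with $\GG,s\models\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{[Item 1].} Let $F$ be the plan. Going through $\wp$ from left to right,
choose for each existential variable $y$ the strategy
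\[
 \sigma_y(\rho)\defeq
 F(\rho)_y\bigl((\sigma_{\flat(a)}(\rho))_{a\in\Pre(y)}\bigr),
\]
which depends only on strategies quantified earlier. Whatever the universal
strategies are, the decision taken after any track $\rho$ follows $F(\rho)$. So
the play from $s$ is an outcome of $F$ and satisfies $\psi$.

\emph{[Item 2].} Tracks with different first states are different, so it suffices
to find a plan for one state $s$ with $\GG,s\models\theta$. Regard the maximal
principal subsentences of $\psi$ as propositions labeling the states where they
hold, and take a deterministic parity automaton for $\psi$.

Consider the game whose positions are the triples $(\rho,x,u)$, where $\rho$ is a
track, $x$ a variable of $\wp$, and $u\in\Ac^{\Pre(x)}$. It starts at
$(s,x_1,\varnothing)$, with $x_1$ the first variable. Eve owns $(\rho,x,u)$ if
$x$ is existential, and Adam owns it otherwise. The owner picks an action and
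extends $u$ to $u'$ by giving that action to all agents bound to $x$. If $x$ is
followed in $\wp$ by $x'$, the game moves to $(\rho,x',u')$. If $x$ is last, then
$u'$ is a decision, and the game moves to $(\rho\cdot\tr(r,u'),x_1,\varnothing)$,
where $r$ is the last state of $\rho$. The priority of $(\rho,x,u)$ is that of
the automaton state reached on the labels of $\rho$. Hence Eve wins iff the path
that is built satisfies $\psi$.

A positional strategy of Eve names an action $F(\rho)_y(u)$ for each of her
positions $(\rho,y,u)$, and so it is a plan $F$ for $\wp\flat$. Every outcome of
$F$ from $s$ can be built against this strategy: in round $i$, Adam picks the
actions prescribed by $d_i$, which is possible by~(i), and Eve's answers agree
with $d_i$ by~(ii). If the strategy is winning, $F$ is therefore the required
plan. Symmetrically, a positional winning strategy of Adam is a plan for
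$\overline{\wp}\flat$ whose outcomes from $s$ satisfy $\neg\psi$. By Item~1, it
would give $\GG,s\models\overline{\wp}\flat\neg\psi$, that is,
$\GG,s\not\models\theta$. So Adam has no such strategy, and by
Fact~\ref{fact:par} Eve has one.
\end{proof}

\subsection{Universal tactics}\label{sub:uni}

We want to fix tactics in advance. The danger is that one decision might follow
several of them, and thus have to serve several goals, although some model keeps
those goals apart.

\begin{exa}[Matching Pennies]
The conjunction of $\AAll{x}\EExs{y}(\alpha,x)(\beta,y)\Nxt p$ and
$\AAll{y}\EExs{x}(\alpha,x)(\beta,y)\Nxt\neg p$ has a model with two actions, in
which $p$ holds next iff the agents choose alike. The witnessing tactics are
``$\beta$ copies $\alpha$'' and ``$\alpha$ differs from $\beta$''. They depend on
each other cyclically, and no decision follows both. Tactics fixed in advance
must not have a common decision either.
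\end{exa}

The next lemma excludes all such accidental coincidences at once.

\begin{lem}[Transfer]\label{lem:trans}
Let $(\wp_j\flat_j)_{j\in J}$ be a finite non-empty family of prefixes with
$\ell$ quantifiers in total, and let $k=|\Ag|$. There are a set $B$ of size
$\ell(k+1)^{2^k}$ and tactics $g^j$ for $\wp_j\flat_j$ over $B$ with the
following properties.
\begin{enumerate}
\item Let $(f^j)_{j\in J}$ be any tactics for the same prefixes over a non-empty
set $A$. For every decision $d$ over $B$, there is a decision $d'$ over $A$ such
that, for all $j\in J$, if $d$ follows $g^j$ then $d'$ follows $f^j$.
\item If $i\ne j$ and some agent is bound to an existential variable in both
$\wp_i\flat_i$ and $\wp_j\flat_j$, then no decision follows both $g^i$ and $g^j$.
\end{enumerate}
\end{lem}

\begin{proof}
Rename the variables so that different members of the family share none, and let
$Y$ be the set of all $\ell$ of them. An element $b\in B$ consists of a
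\emph{tag} in $Y$ and a \emph{counter} $b[S]\in\mathbb{Z}/(k+1)\mathbb{Z}$ for
each $S\subseteq\Ag$. For an existential $y\in Y$ and $u\in B^{\Pre(y)}$, let
$g_y(u)$ have tag $y$ and counters
\begin{equation}\label{eq:g}
  g_y(u)[S]\defeq 1+\sum_{a\in S\cap\Pre(y)}u(a)[S].
\end{equation}
The tactic $g^j$ consists of the $g_y$ with $y$ existential in $\wp_j$. Item~2
holds because the action of an agent has only one tag.

For Item~1, fix $d$. Call $b\in B$ \emph{computed} if $b=g_y(d\rst\Pre(y))$ for
some existential $y$, which must then be the tag of $b$. For each such $b$, draw
an edge $d(a)\to b$ for every $a\in\Pre(y)$.

We claim that this graph on $B$ is acyclic. Otherwise, take a shortest cycle
$b_0\to b_1\to\dots\to b_m=b_0$, with $m\ge1$. For $1\le i\le m$, let $y_i$ be
the tag of $b_i$ and choose $a_i\in\Pre(y_i)$ with $d(a_i)=b_{i-1}$. The vertices
$b_0,\dots,b_{m-1}$ are distinct, so the agents $a_i$ are distinct and $m\le k$.
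Put $S\defeq\{a_1,\dots,a_m\}$. If $a_r\in\Pre(y_i)$ for some $r\ne i$, the edge
$b_{r-1}\to b_i$ would close a shorter cycle. Hence $S\cap\Pre(y_i)=\{a_i\}$,
and~\eqref{eq:g} gives $b_i[S]=1+b_{i-1}[S]$. Going around the cycle, we get
$m\equiv0\pmod{k+1}$, which contradicts $1\le m\le k$.

Since the graph is finite and acyclic, we can define $e:B\to A$ by recursion
along its edges. If $b$ is computed and its tag $y$ belongs to $\wp_j$, put
\[
  e(b)\defeq f^j_y\bigl((e(d(a)))_{a\in\Pre(y)}\bigr);
\]
otherwise choose $e(b)$ arbitrarily. Let $d'\defeq e\circ d$, and suppose that
$d$ follows $g^j$. Condition~(i) of Definition~\ref{def:tac} passes from $d$ to
$d'$. If $\flat_j(a)=y$ is existential, then $d(a)$ is computed and has tag $y$,
so $d'(a)=f^j_y(d'\rst\Pre(y))$. Thus $d'$ follows $f^j$.
\end{proof}

\section{Decidability of SL[1G]}\label{sec:dec}

Fix a sentence $\varphi$ in positive normal form, and let $\Theta$ be the set of
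its principal subsentences. If $\Theta$ is empty, $\varphi$ is propositional and
both the model property and the upper bound are trivial, so we assume that it is
not. We also assume that every proposition in $\AP$ occurs in $\varphi$.

\subsection{Bounded model property}

For each $\theta\in\Theta$, take three fresh propositions $p_\theta$,
$\fnew_\theta$, and $\fcont_\theta$, and put
\[
 \AP^+\defeq\AP\cup\{p_\theta:\theta\in\Theta\},\qquad
 J\defeq\{\fnew_\theta,\fcont_\theta:\theta\in\Theta\}.
\]
Apply Lemma~\ref{lem:trans} to the family that assigns the prefix of $\theta$ to
both $\fnew_\theta$ and $\fcont_\theta$. This fixes a set $B$ of at most
$2|\varphi|(k+1)^{2^k}$ actions, where $k=|\Ag|$, and tactics $(g^j)_{j\in J}$.
The \emph{flags} of a decision $d$ over $B$ are the elements of
$\fl(d)\defeq\{j\in J: d\text{ follows }g^j\}$.

\begin{defi}[Synthesis Specification]
For a subformula $\psi$ of $\varphi$, let $\widehat{\psi}$ be the LTL formula
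obtained by replacing each maximal principal subsentence $\theta$ with
$p_\theta$. Put
\[
 \Psi\defeq\widehat{\varphi}\ \wedge\bigwedge_{\theta=\wp\flat\psi\,\in\,\Theta}
 \Glb\bigl((p_\theta\wedge\fnew_\theta\wedge\Nxt\Glb\fcont_\theta)
 \rightarrow\widehat{\psi}\,\bigr).
\]
A CGS with propositions $\AP^+$ and actions $B$ \emph{realizes} $\Psi$ if, for
every sequence $d_0d_1\cdots$ of decisions, the word
$(\ap(s_i)\cup\fl(d_i))_{i\ge0}$ satisfies $\Psi$, where $s_0$ is the initial
state and $s_{i+1}=\tr(s_i,d_i)$.
\end{defi}

Observe that $\widehat{\varphi}$ is propositional and that
$|\Psi|=O(|\varphi|)$. Realizing $\Psi$ is an LTL synthesis problem in the sense
of~\cite{PR89}, with the decisions as inputs and the labels as outputs. The next
two lemmas show that it is solvable exactly when $\varphi$ is satisfiable.

\begin{lem}[Soundness]\label{lem:sound}
Every CGS $\HH$ that realizes $\Psi$ is a model of $\varphi$.
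\end{lem}

\begin{proof}
We show, by induction on $\theta=\wp\flat\psi\in\Theta$, that
$\HH,s\models\theta$ for every reachable state $s$ labeled with $p_\theta$.
Consider the plan that selects $g^{\fnew_\theta}$ on tracks of length one and
$g^{\fcont_\theta}$ on all others. An outcome $\pi$ from $s$ is produced by a
decision with flag $\fnew_\theta$ followed by decisions with flag
$\fcont_\theta$. Put in front of them some decisions leading from $s_0$ to $s$.
The resulting word satisfies $\Psi$, so $\pi$ satisfies $\widehat{\psi}$. Each
$p_\eta$ in $\widehat{\psi}$ occurs positively and, by the induction hypothesis,
implies $\eta$ at every state of $\pi$. Hence $\pi$ satisfies $\psi$, and
Item~1 of Lemma~\ref{lem:beh} gives $\HH,s\models\theta$.

Finally, $\widehat{\varphi}$ holds at $s_0$, and by positivity again so does
$\varphi$.
\end{proof}

\begin{lem}[Completeness]\label{lem:compl}
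If $\varphi$ is satisfiable, then some decision tree realizes $\Psi$.
\end{lem}

\begin{proof}[Proof idea]
We simulate each branch of the tree in a model of $\varphi$ and copy the labels
found there. The flag $\fnew_\theta$ is read as an order to start the plan for
$\theta$, and $\fcont_\theta$ as an order to continue it from its latest start.
The transfer lemma supplies one decision of the model that obeys all the orders.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}
Let $\GG$ be a model of $\varphi$. Add each $p_\theta$ to the labels of exactly
those states where $\theta$ holds, so that $\widehat{\psi}$ and $\psi$ agree on
the paths of $\GG$, for every subformula $\psi$. For each $\theta\in\Theta$, let
$F_\theta$ be the plan given by Item~2 of Lemma~\ref{lem:beh}.

We define a map $h$ from $(B^{\Ag})^*$ to the states of $\GG$, starting with
$h(\varepsilon)\defeq s_0$. Suppose that $h$ sends the prefixes of
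$t=d_0\cdots d_{i-1}$ to the track $s_0\cdots s_i$. For each $\theta$, let
$m_\theta(i)$ be the largest $m<i$ with $\fnew_\theta\in\fl(d_m)$, or $0$ if
there is none, and consider the tactics
\[
 f^{\fnew_\theta}\defeq F_\theta(s_i),\qquad
 f^{\fcont_\theta}\defeq F_\theta(s_{m_\theta(i)}\cdots s_i).
\]
For each decision $d$ over $B$, Item~1 of Lemma~\ref{lem:trans} gives a decision
$d'$ of $\GG$ that follows $f^j$ for all $j\in\fl(d)$. Put
$h(t\cdot d)\defeq\tr(s_i,d')$. The decision tree we want has actions $B$ and
gives each node $t$ the label of $h(t)$.

Take any sequence $d_0d_1\cdots$ of decisions over $B$, and let $d'_0d'_1\cdots$
and $s_0s_1\cdots$ be the decisions and states of $\GG$ associated with it above.
The conjunct $\widehat{\varphi}$ holds because $\GG,s_0\models\varphi$. Now
suppose that $p_\theta\wedge\fnew_\theta\wedge\Nxt\Glb\fcont_\theta$ holds at
position $m$, where $\theta=\wp\flat\psi$. We claim that
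\[
  d'_i\text{ follows }F_\theta(s_m\cdots s_i)\quad\text{for all }i\ge m.
\]
For $i=m$, this holds because $\fnew_\theta\in\fl(d_m)$. For $i>m$, we have
$\fcont_\theta\in\fl(d_i)$, so $d'_i$ follows
$F_\theta(s_{m_\theta(i)}\cdots s_i)$. If $\wp$ has an existential variable, then
by Item~2 of Lemma~\ref{lem:trans} no decision after $d_m$ has the flag
$\fnew_\theta$, and so $m_\theta(i)=m$. If it has none, the empty family is the
only tactic for $\wp\flat$, and $F_\theta$ is constant. The claim follows in both
cases.

Thus $s_ms_{m+1}\cdots$ is an outcome of $F_\theta$ from a state where $\theta$
holds. It satisfies $\psi$, and therefore $\widehat{\psi}$ holds at position $m$.
\end{proof}

Together, the two lemmas give the first half of the theorem.

\begin{thm}[\OGSL\ Bounded Tree-Model Property]
Every satisfiable \OGSL\ sentence $\varphi$ over $k$ agents has a model that is a
decision tree with at most $2|\varphi|(k+1)^{2^k}$ actions.
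\end{thm}

\begin{proof}
The tree of Lemma~\ref{lem:compl} has action set $B$ and is a model by
Lemma~\ref{lem:sound}. Passing to positive normal form does not change the number
of quantifiers, so the bound holds for arbitrary sentences.
\end{proof}

\subsection{Satisfiability procedure}

It remains to solve the synthesis problem, which we do in the standard way.

\begin{thm}[\OGSL\ Satisfiability]
Satisfiability of \OGSL\ sentences is \TwoExp-complete. It can be decided in time
$2^{2^{O(|\varphi|)}}$, and every satisfiable sentence has a finite model with
$2^{2^{O(|\varphi|)}}$ states and actions.
\end{thm}

\begin{proof}
\emph{[Upper bound].} By Fact~\ref{fact:dpa}, build a deterministic parity
automaton for $\Psi$, with states $Q$, initial state $q_0$, and transition
function $\tau$. Consider the following game, starting at $q_0$. At $q\in Q$, Eve
picks a label $L\subseteq\AP^+$. At $(q,L)$, Adam picks a decision $d$ over $B$.
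From $(q,L,d)$, the only move is to $\tau(q,L\cup\fl(d))$. All three positions
have the priority of $q$, so Eve wins iff the word of labels and flags satisfies
$\Psi$.

If $\varphi$ is satisfiable, Eve wins by reading her labels off the tree of
Lemma~\ref{lem:compl}, along the branch chosen by Adam. Conversely, if she wins,
by Fact~\ref{fact:par} she does so with a positional strategy
$\lambda:Q\to2^{\AP^+}$. The CGS with states $Q$, initial state $q_0$, actions
$B$, labeling $\lambda$, and transitions
$\tr(q,d)\defeq\tau(q,\lambda(q)\cup\fl(d))$ then realizes $\Psi$. By
Lemma~\ref{lem:sound}, it is a finite model of $\varphi$.

Let $n=|\varphi|$. Since $\varphi$ contains a binding prefix, $k\le n$. So there
are at most $(2n(k+1)^{2^k})^k\le2^{2^{O(n)}}$ decisions, and the flags of each
are computed from~\eqref{eq:g} in time $2^{O(n)}$. As $|\Psi|=O(n)$, the game has
$2^{2^{O(n)}}$ positions and $2^{O(n)}$ priorities. By Facts~\ref{fact:dpa}
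and~\ref{fact:par}, it is built and solved in time $2^{2^{O(n)}}$.

\emph{[Lower bound].} As in~\cite{MMPV17}, we use CTL$^\star$, whose
satisfiability problem is \TwoExp-hard~\cite{VS85} and whose satisfiable formulas
have countable models~\cite{ES84}. Take a single agent $a$, and replace the path
quantifiers $\mathsf{E}$ and $\mathsf{A}$ with $\EExs{x}(a,x)$ and
$\AAll{x}(a,x)$. The transition graphs of one-agent CGSs are exactly the
countable Kripke structures without dead ends, and the paths from a state are
exactly the plays from it. Hence a CTL$^\star$ formula is satisfiable iff its
translation is.
\end{proof}

\end{document}
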